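\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{frontmatter}

\title{Entangling arbitrary light states photon by photon: exact loss thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a photon coherently to several modes is known to entangle them whatever their initial state. We determine exactly how much loss this property tolerates. A sequence of displaced, delocalized photon additions entangles two groups of lossy modes for every input if and only if one of the added photons satisfies two elementary inequalities. Otherwise, we construct a classical input whose output is separable. It follows that photon addition can guarantee genuine multipartite entanglement when the losses of all the modes sum to less than one, and that no sequence can do so when they sum to more. We also find the largest guaranteed entanglement depth for transmissivities of at least $2/3$. Finally, $k$ added photons can guarantee entanglement in every basis of two modes exactly when the transmissivity is at least $[1+\sin(\pi/2k)]/2$.
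\end{abstract}

\begin{keyword}
Quantum optics, Photon addition, Entanglement, Optical losses
\end{keyword}

\end{frontmatter}

\section{Introduction}

Most sources of optical entanglement need carefully prepared light. Heralded photon addition \cite{zavatta04} is an exception. When it is impossible to tell which of several modes received the photon, those modes become entangled even if they initially held independent classical fields. Experiments have shown this with empty modes \cite{zavatta06}, with a vacuum and a coherent state \cite{jeong14}, and with two bright coherent states \cite{biagi20}.

In their review of photon-by-photon state engineering, Biagi, Francesconi, Zavatta and Bellini \cite{review} state that delocalized addition produces entanglement regardless of the input. They also stress the loss resistance of one particular output, the displaced delocalized photon \cite{sekatski12}. The first statement concerns all inputs without losses, and the second concerns losses for a special input. It is natural to ask how much loss is compatible with \emph{all} inputs, and whether the sequences and superpositions of additions described in the review can tolerate more.

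Some sufficient conditions can be read from the literature. A photon-added mode has no vacuum component and is therefore maximally nonclassical \cite{lee95}, and enough nonclassicality in a collective mode implies entanglement. For two modes, the Wigner negativity of their balanced combination suffices \cite{jayachandran23}. Zaw et al.\ \cite{zaw25} showed that a nonclassical depth above $1-1/M$ in the balanced combination of $M$ modes implies genuine multipartite entanglement. This covers balanced photon addition at a common transmissivity $\eta>1-1/M$. Frigerio et al.\ \cite{frigerio26} recently formulated a general test of this kind for the partial transpose, using the Narcowich--Wigner spectrum of one collective mode. These criteria do not say whether the entanglement is really gone when they stop detecting it.

Here we settle this question for any sequence of additions, any number of modes and any losses. The main new ingredient is a converse: an explicit classical input for which the lossy output is exactly separable. We also prove entanglement at the threshold itself, using correlations between the added mode and the remaining ones. Together these give a necessary and sufficient condition. From it we obtain optimal schemes for genuine multipartite entanglement, for entanglement depth, and for entanglement that no change of mode basis can remove. The last two are mentioned as open directions in \cite{zaw25}.

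We first introduce the operations and prove the main theorem, passing from a single photon to sequences and superpositions. We then apply it to the design of multimode schemes.

\section{Input-independent entanglement by photon addition}

\subsection{The basic tools}

Let us consider $M\geq2$ modes with annihilation operators $\hat a_j$. A unit vector $c\in\mathbb C^M$ defines the delocalized addition $\hat A^\dagger=\sum_jc_j\hat a_j^\dagger$. A sequence of $k$ displaced additions, with unit vectors $c^{(1)},\dots,c^{(k)}$, is described by
\begin{equation}
\hat K=\prod_{r=1}^k(\hat A_r^\dagger-\gamma_r),\qquad \gamma_r\in\mathbb C. \label{seq}
\end{equation}
Our impossibility results hold for a wider class, the superpositions of a sequence with any of its subsequences:
\begin{equation}
\hat K=\sum_{J\subseteq\{1,\dots,k\}}u_J\prod_{r\in J}\hat A_r^\dagger,\qquad u_{\{1,\dots,k\}}=1. \label{sup}
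\end{equation}
Eq.~(\ref{seq}) is a special case of Eq.~(\ref{sup}). For two modes, so is every homogeneous polynomial in $\hat a_1^\dagger,\hat a_2^\dagger$, up to a constant, since it splits into linear factors.

An \emph{input} is any state $\rho$ for which $\hat K\rho\hat K^\dagger$ has finite trace. It may be mixed, entangled and arbitrarily bright. The heralded state $\sigma\propto\hat K\rho\hat K^\dagger$ then undergoes independent losses with transmissivities $0<\eta_j<1$, and we call $\tau=\mathcal L(\sigma)$ the \emph{output}. On the unnormalized coherent states $|\alpha)=e^{\alpha\cdot\hat a^\dagger}|0\rangle$, the loss channel acts as
\begin{equation}
\mathcal L\big[|\alpha)(\alpha|\big]=e^{\sum_j(1-\eta_j)|\alpha_j|^2}\,|\sqrt\eta\,\alpha)(\sqrt\eta\,\alpha|, \label{loss}
\end{equation}
where $(\sqrt\eta\,\alpha)_j=\sqrt{\eta_j}\,\alpha_j$. A state is \emph{classical} if it is a mixture of coherent states.

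A \emph{cut} divides the modes into two nonempty groups $S$ and $\bar S$. We write $\tau^\Gamma$ for the partial transpose in the Fock basis, and call a state PPT if $\tau^\Gamma\geq0$ and NPT otherwise. NPT states are entangled \cite{peres96}. The quantity that governs the whole problem is the weight of the added photon in a group of modes, rescaled by the transmissivities:
\begin{equation}
t_S(c)=\sum_{j\in S}\frac{|c_j|^2}{\eta_j}.
\end{equation}
We say that $c$ \emph{protects} the cut if
\begin{equation}
t_S(c)\leq1\quad\text{and}\quad t_{\bar S}(c)\leq1, \label{protect}
\end{equation}
and that it protects it \emph{strictly} if both inequalities are strict. Since $t_S+t_{\bar S}>1$, a protecting photon has nonzero weight on both sides.

\begin{theorem}
For a sequence (\ref{seq}) and a given cut, the following are equivalent:
\begin{enumerate}
\item[(i)] the output is NPT for every input;
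\item[(ii)] the output is entangled for every classical input;
\item[(iii)] at least one of the vectors $c^{(r)}$ protects the cut.
\end{enumerate}
\end{theorem}

The added photons therefore cannot cooperate. If none of them guarantees entanglement alone, their sequence does not guarantee it either. Clearly (i) implies (ii), and the other two implications are proved in the next two subsections.

\subsection{Delocalized addition of a single photon}

The factors in Eq.~(\ref{seq}) commute, so any one of them can be regarded as the last. Its constant $\gamma_r$ is removed by local displacements, which pass through the losses as local displacements and do not affect entanglement. The state $\sigma$ then has no vacuum component in the corresponding mode $\hat A$. This is all that we need to know about it.

\begin{proposition}\label{prop1}
Let $\sigma$ be any state, let $p_n$ be its photon-number distribution in the mode $\hat A$, with mean $\bar n$, and let $\tau=\mathcal L(\sigma)$.
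\begin{enumerate}
\item[(a)] If $p_0=0$, then $\tau$ is not a mixture of states each of which is PPT across some cut strictly protected by $c$.
\item[(b)] If $p_0=0$, then $\tau$ is NPT across every cut protected by $c$.
\item[(c)] Across a strictly protected cut, the negativity $\mathcal N=(\|\tau^\Gamma\|_1-1)/2$ obeys
\begin{equation}
\mathcal N\geq4\left(\frac{1-t}{2-t}\right)^{2\bar n+2}-p_0,\qquad t=\max(t_S,t_{\bar S}). \label{neg}
\end{equation}
\end{enumerate}
\end{proposition}

Part (a) follows the collective-mode approach of \cite{jayachandran23,zaw25,frigerio26}. We derive it explicitly because the same witness is needed for (b) and (c).

\subsubsection{A witness for the missing vacuum}

Fix a protected cut, label its sides so that $t=t_S\geq\bar t=t_{\bar S}$, and put $T=t+\bar t\leq2$. The operator $\hat U=\sum_jc_j^*\hat a_j/\sqrt{\eta_j}$ satisfies $[\hat U,\hat U^\dagger]=T$. For $0<x\leq1$ define
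\begin{equation}
\hat W_x={:}e^{-x\hat U^\dagger\hat U}{:}=(1-xT)^{\hat U^\dagger\hat U/T}.
\end{equation}
This operator has norm at most one and does not depend on the cut. Its mean value in the coherent state $|\sqrt\eta\,\alpha\rangle$ is $\exp(-x|\sum_jc_j^*\alpha_j|^2)$, which is also the mean value of $(1-x)^{\hat A^\dagger\hat A}$ in $|\alpha\rangle$. Coherent-state mean values determine a bounded operator, so
\begin{equation}
\Tr(\tau\hat W_x)=G(x):=\sum_np_n(1-x)^n,\qquad G(1)=p_0. \label{gen}
\end{equation}

When $xt<1$, we have the absolutely convergent representation
\begin{equation}
\hat W_x=\frac1{\pi x}\int d^2\xi\;e^{-(1/x-T/2)|\xi|^2}\,e^{\xi\hat U^\dagger-\xi^*\hat U}. \label{weyl}
\end{equation}
Transposing the modes in $\bar S$ replaces $\hat U$ by
\[
\hat V=\sum_{j\in S}\frac{c_j^*\hat a_j}{\sqrt{\eta_j}}+\sum_{j\in\bar S}\frac{c_j^*\hat a_j^\dagger}{\sqrt{\eta_j}},\qquad[\hat V,\hat V^\dagger]=t-\bar t.
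\]
If $t>\bar t$, then $\hat C=\hat V/\sqrt{t-\bar t}$ is an annihilation operator. Normal ordering with respect to $\hat C$ evaluates the integral as $(1-x\bar t)^{-1}q^{\hat C^\dagger\hat C}$, with $q=(1-xt)/(1-x\bar t)$. If $t=\bar t$, the operator $\hat V$ is normal and the integral is an ordinary Gaussian one. Both cases can be written as
\begin{equation}
\hat W_x^\Gamma=\frac{\hat E_x}{1-x\bar t},\qquad \hat E_x=e^{-\varphi(x)\hat V^\dagger\hat V},\qquad\varphi(x)=\Big\langle\frac{x}{1-x\ell}\Big\rangle_\ell, \label{pt}
\end{equation}
where the average is uniform over $\ell\in[\bar t,t]$.

For a strictly protected cut we may take $x=1$. Then $\hat W_1^\Gamma$ is positive and has no kernel, so $\hat W_1$ has a strictly positive mean value in every state that is PPT across that cut. The same holds for mixtures involving different such cuts. Since $\Tr(\tau\hat W_1)=p_0$, this proves (a).

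\subsubsection{Entanglement at the threshold}

To prove (b) we must also allow $t=1$. Suppose that $p_0=0$ and $\tau^\Gamma\geq0$. For $\zeta\in\mathbb C^M$ define the displacement
\[
\hat{\mathcal D}(\zeta)=\exp\sum_j(\zeta_j\hat a_j^\dagger-\zeta_j^*\hat a_j)/\sqrt{\eta_j},
\]
and for $x<1$ let $I_x=\Tr[\tau^\Gamma\hat W_x^\Gamma\hat{\mathcal D}^\Gamma]$. Since $\hat W_x^\Gamma\geq0$, the Cauchy--Schwarz inequality gives
\[
|I_x|^2\leq\Tr[\tau^\Gamma\hat W_x^\Gamma]\;\Tr[\tau^\Gamma(\hat{\mathcal D}^\Gamma)^\dagger\hat W_x^\Gamma\hat{\mathcal D}^\Gamma]\leq G(x).
\]
In the last step we used that the second factor is the mean value in $\tau$ of a displaced copy of $\hat W_x$. Hence $I_x\to0$ as $x\to1$, for every $\zeta$.

We now compute this limit directly. Let $w=\sum_{j\in S}|c_j|^2\in(0,1)$. For a small $\epsilon>0$, choose $\zeta_j=\epsilon c_j/w$ on $S$ and $\zeta_j=-\epsilon c_j/(1-w)$ on $\bar S$. Then $\sum_jc_j^*\zeta_j=0$, so the ordinary displacement $\hat D(\zeta)$ commutes with $\hat A$ and $\hat A^\dagger$. Introduce the two nonzero real numbers
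\[
y=\sum_{j\in S}\frac{c_j^*\zeta_j}{\eta_j}=\frac{\epsilon t}{w},\qquad y'=\sum_{j\in\bar S}\frac{c_j^*\zeta_j}{\eta_j}=-\frac{\epsilon\bar t}{1-w}.
\]
The composition law of displacements and the action of the losses give
\begin{align*}
\hat{\mathcal D}(\xi c)^\Gamma\hat{\mathcal D}(\zeta)^\Gamma&=e^{(\xi-\xi^*)(y-y')/2}\,\hat{\mathcal D}(\xi c+\zeta)^\Gamma,\\
\Tr[\tau\hat{\mathcal D}(\mu)]&=e^{-\sum_j|\mu_j|^2/2\eta_j}\Tr[\sigma e^{\mu\cdot\hat a^\dagger}e^{-\mu^*\cdot\hat a}].
\end{align*}
Inserting these in Eq.~(\ref{weyl}), we find
\[
I_x=\frac{C_\epsilon}{\pi x}\int d^2\xi\;e^{-|\xi|^2/x-\xi^*y-\xi y'}\Tr[\sigma\hat D(\zeta)e^{\xi\hat A^\dagger}e^{-\xi^*\hat A}],
\]
with $C_\epsilon>0$ independent of $x$. The trace is bounded by $e^{|\xi|^2/2}$, so the limit $x\to1$ can be taken inside the integral. The Gaussian integration yields
\[
{:}e^{-(\hat A^\dagger-y')(\hat A+y)}{:}=e^{yy'}\,|{-y})_A(y'|,
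\]
where $|y)_A$ is an unnormalized coherent state of the mode $\hat A$ and the identity on the orthogonal modes is understood.

Let $m$ be the smallest number with $p_m>0$. The state $\sigma$ is supported on photon numbers $n\geq m$ of this mode, and $\hat D(\zeta)$ tends strongly to the identity as $\epsilon\to0$. Therefore
\[
\lim_{x\to1}I_x=C_\epsilon e^{yy'}\,\frac{(-yy')^m}{m!}\,[p_m+o(1)],
\]
which is nonzero for small $\epsilon$. This contradiction proves (b), and with it the implication (iii)$\Rightarrow$(i).

\subsubsection{Amount of entanglement and imperfect heralding}

For (c) we may assume that $\tau^\Gamma$ is of trace class, since otherwise $\mathcal N=\infty$. Choose $x=1/(2-t)$. For $\ell\leq t$ we have $1-\ell\leq2-t-\ell\leq2(1-\ell)$. Thus $\varphi(x)\leq\varphi(1)\leq2\varphi(x)$, which means $\hat E_x^2\leq\hat E_1\leq\hat E_x$.

Put $g=\Tr(\tau^\Gamma\hat E_x)=(1-x\bar t)G(x)\in[0,1]$ and $\hat Z=\hat E_1-2g\hat E_x+g^2$. Then
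\[
0\leq(\hat E_x-g)^2\leq\hat Z\leq(1-2g)\hat E_x+g^2\leq1,
\]
and consequently
\[
-\mathcal N\leq\Tr(\tau^\Gamma\hat Z)=(1-\bar t)p_0-g^2.
\]
Jensen's inequality gives $g\geq(1-xt)(1-x)^{\bar n}=2[(1-t)/(2-t)]^{\bar n+1}$, and Eq.~(\ref{neg}) follows.

An exponential decrease with $\bar n$ is unavoidable in the worst case. The state $|\alpha\rangle_A-e^{-|\alpha|^2/2}|0\rangle_A$, with the orthogonal modes empty, is a photon-added state with $\bar n\to|\alpha|^2$ for large $|\alpha|$. It is a sum of two product vectors, and the triangle inequality bounds its negativity by $1/(e^{|\alpha|^2/2}-1)$ even before the losses.

Proposition~\ref{prop1} does not rely on a low-gain approximation. For a down-converter acting on the mode $\hat A$, every Kraus operator with at least one idler photon has $\hat A^\dagger$ as a left factor. A click thus gives $p_0=0$ for any gain and any detection efficiency. Dark counts make $p_0$ at most the fraction of false heralds, and their effect is bounded by Eq.~(\ref{neg}).

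If all $c_j$ are nonzero, every cut is strictly protected when the $\eta_j$ are close enough to one. Local losses preserve the PPT property, so the lossless state is genuinely multipartite entangled for every input. This recovers the statement of \cite{review} in a stronger form.

\subsection{Sequences and superpositions of photon additions}

We now turn to the converse, which we prove for all the operations (\ref{sup}).

\begin{proposition}\label{prop2}
Suppose that for each $r$ there is a set of modes $S_r$ with $t_{S_r}(c^{(r)})>1$. Then there is a classical input, with finite photon-number moments of all orders, whose output is a mixture of products of the form
\[
(\text{a state of the modes in }S_r)\otimes(\text{coherent states of all the other modes}),
\]
where $r$ may vary from term to term.
\end{proposition}

If no photon protects a cut, each $S_r$ can be taken to be one of its two sides, and the output is separable. Proposition~\ref{prop2} therefore gives (ii)$\Rightarrow$(iii) and completes the Theorem.

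The idea is to choose an input on which each addition acts as the difference between a large ring of displaced thermal states and one state at its center. After the losses, the ring outweighs the center by an arbitrarily large factor, and subtracting the center preserves separability.

\subsubsection{Rings of displaced thermal states}

Fix $N>0$, and put $b=1+1/N$ and $\beta_j=b-1+\eta_j$. For $v\in\mathbb C^M$ let
\begin{equation}
X_v=\int d^{2M}\alpha\;e^{-b|\alpha-v|^2}|\alpha)(\alpha|=e^{v\cdot\hat a^\dagger}X_0\,e^{v^*\cdot\hat a}. \label{Xv}
\end{equation}
This is an unnormalized displaced thermal state with $N$ thermal photons per mode. We say that a function $f$ \emph{represents} the operator $\int d^{2M}\alpha\,f(\alpha)|\sqrt\eta\,\alpha)(\sqrt\eta\,\alpha|$. By Eq.~(\ref{loss}), $\mathcal L(X_v)$ is represented by
\[
f_v(\alpha)=e^{-b|v|^2}\,\big|e^{b\,v^*\cdot\alpha}\big|^2f_0(\alpha),\qquad f_0(\alpha)=e^{-\sum_j\beta_j|\alpha_j|^2}.
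\]
All the functions below are continuous and bounded in modulus by $Ce^{C|\alpha|}f_0$ for some $C$. Since $\beta_j>\eta_j$, the integrals they define converge in trace norm.

Let $\mathcal C_S$ be the convex cone of such real functions $f$ for which
\begin{equation}
\int d^{2|S|}\alpha_S\;f(\alpha_S,\alpha_{\bar S})\,|h(\alpha_S)|^2\geq0 \label{cone}
\end{equation}
for every $\alpha_{\bar S}$ and every polynomial $h$. It contains the nonnegative functions. The overlap of $|\sqrt\eta\,\alpha_S)$ with any finite superposition of Fock states is a polynomial in $\alpha_S$. Eq.~(\ref{cone}) thus says that the integral over $\alpha_S$ produces a positive operator on $S$ for each $\alpha_{\bar S}$. Every element of $\mathcal C_S$ therefore represents an unnormalized mixture of states on $S$ times coherent states on $\bar S$. It is enough to find an input whose output is represented by an element of $\mathcal C=\sum_r\mathcal C_{S_r}$.

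For a unit vector $c$ and a set $S$, define
\begin{equation}
\kappa=b\Big(\sum_{j\in S}\frac{b|c_j|^2}{\beta_j}-1\Big)=b\Big(\sum_{j\in S}|c_j|^2\frac{1+N}{1+\eta_jN}-1\Big). \label{kappa}
\end{equation}
As $N\to\infty$, this tends to $t_S(c)-1$. We fix $N$ so large that the value $\kappa_r$ belonging to $(c^{(r)},S_r)$ is positive for every $r$.

Let $\lambda$ be the uniform probability measure on the circle $|s|=R$. We claim that, for every $v$ and every finite, positive, rotation-invariant measure $\mu$ on the disk $|s|\leq R$,
\begin{equation}
\varepsilon(\mu)\int\lambda(ds)f_{v+sc}-\int\mu(ds)f_{v+sc}\in\mathcal C_S,\qquad\varepsilon(\mu)=\int\mu(ds)\,e^{-\kappa(R^2-|s|^2)}. \label{ring}
\end{equation}

To see this, fix $\alpha_{\bar S}$ and $h$, and set $H(\alpha_S)=h(\alpha_S)e^{b\,v^*\cdot\alpha-b|v|^2/2}$. We have
\[
f_{v+sc}\,|h|^2=f_0\,|H|^2\exp\Big[-b|s|^2+2\,\mathrm{Re}(sz^*)+2b\,\mathrm{Re}\Big(s^*\sum_{j\in S}c_j^*\alpha_j\Big)\Big],
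\]
with $z=b(\sum_{j\in\bar S}c_j^*\alpha_j-c^*\cdot v)$. Complete the square by shifting $\alpha_j\to\alpha_j+se_j$ for $j\in S$, where $e_j=bc_j/\beta_j$. This gives
\begin{equation}
\int d^{2|S|}\alpha_S\,f_{v+sc}|h|^2=e^{\kappa|s|^2}\int d^{2|S|}\alpha_S\,f_0\,\big|e^{sz^*}H(\alpha_S+se)\big|^2. \label{shift}
\end{equation}
The function inside the last modulus is entire in $s$, so its mean square over a circle centered at $s=0$ does not decrease with the radius. The average of the left side over $|s|=\varrho\leq R$ is therefore at most $e^{-\kappa(R^2-\varrho^2)}$ times its average over $|s|=R$. Integration over $\varrho$ proves Eq.~(\ref{ring}).

\subsubsection{The worst-case input}

Let $\mathsf g(s)=(2/\pi)\ln(R/|s|)$ for $|s|<R$, and zero outside. This is a multiple of the Green function of the disk. We choose the input
\begin{equation}
\rho\propto\int\prod_{r=1}^k\mathsf g(s_r)\,d^2s_r\;X_{s_1c^{(1)}+\dots+s_kc^{(k)}}. \label{input}
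\end{equation}
It is a mixture of displaced thermal states with bounded displacements, so it is classical and has finite moments.

By Eq.~(\ref{Xv}), multiplying the integrand by $\hat A_r^\dagger$ on the left amounts to applying $\partial/\partial s_r$ to $X$. Multiplying by $\hat A_r$ on the right amounts to applying $\partial/\partial s_r^*$. We integrate by parts, using the distributional identities
\begin{equation}
-\partial_s\mathsf g=\frac{\mathbf 1_{|s|<R}}{\pi s},\qquad-\partial_{s^*}\mathsf g=\frac{\mathbf 1_{|s|<R}}{\pi s^*},\qquad\partial_s\partial_{s^*}\mathsf g=\lambda-\delta, \label{green}
\end{equation}
where $\delta$ is the unit mass at the origin. Write
\[
F[m_1,\dots,m_k]=\int\prod_rm_r(ds_r)\;f_{s_1c^{(1)}+\dots+s_kc^{(k)}}.
\]
Up to normalization, the output is then represented by the real function
\[
f_{\rm out}=\sum_{J,J'}u_Ju_{J'}^*\,F[m_1,\dots,m_k].
\]
Here $m_r=\mathsf g$ if $r$ belongs to neither $J$ nor $J'$. It is the first, second or third measure in Eq.~(\ref{green}) if $r$ belongs to $J$ only, to $J'$ only, or to both.

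Expand all the differences $\lambda-\delta$. One term is $\Phi=F[\lambda,\dots,\lambda]$, with coefficient one. Each remaining term contains at least one measure other than $\lambda$. The number of these terms and their coefficients do not depend on $R$.

The moduli of all the measures involved are rotation invariant, and $\varepsilon(\lambda)=1$. For the others we use $R^2-\varrho^2\geq R(R-\varrho)$ and $\varrho\ln(R/\varrho)\leq R-\varrho$, obtaining
\begin{equation}
\varepsilon(\delta)=e^{-\kappa R^2},\qquad\varepsilon\Big(\frac{\mathbf 1_{|s|<R}}{\pi|s|}\Big)\leq\frac2{\kappa R},\qquad\varepsilon(\mathsf g)\leq\frac4{(\kappa R)^2}. \label{eps}
\end{equation}

Write $f\preceq f'$ when $f'-f\in\mathcal C$. Since $f_v\geq0$, a term with coefficient $u$ satisfies
\[
\mathrm{Re}\,(uF[m_1,\dots,m_k])\geq-|u|\,F[|m_1|,\dots,|m_k|]
\]
pointwise, and hence also in the order $\preceq$. Eq.~(\ref{ring}) holds for every $v$, so it can be integrated over the other variables. This lets us replace the measures by $\lambda$ one at a time:
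\[
F[|m_1|,\dots,|m_k|]\preceq\prod_r\varepsilon_r(|m_r|)\;\Phi,
\]
where $\varepsilon_r$ is evaluated with $\kappa=\kappa_r$. By Eq.~(\ref{eps}), the product is $O(1/R)$ for every term other than $\Phi$. Summing the terms gives
\[
f_{\rm out}\succeq[1-O(1/R)]\,\Phi.
\]
For large $R$ the right side is a nonnegative function, so $f_{\rm out}\in\mathcal C$. This proves Proposition~\ref{prop2}.

\subsubsection{Thermal light and a single photon}

For $\hat K=\hat A^\dagger$, ordinary thermal light is already a worst-case input. If $\kappa\geq0$, Eq.~(\ref{ring}) gives $\int\lambda(ds)f_{sc}-f_0\in\mathcal C_S$. Dividing by $R^2$ and letting $R\to0$, we obtain the function that represents $\mathcal L(\hat A^\dagger X_0\hat A)$. Identical thermal inputs with $N$ photons per mode thus give a separable output whenever
\begin{equation}
\sum_{j\in S}|c_j|^2\,\frac{1+N}{1+\eta_jN}\geq1.
\end{equation}
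For balanced addition to two modes with a common $\eta<1/2$, this reads $N\geq1/(1-2\eta)$. At $\eta=1/4$, two thermal photons per mode suffice. By contrast, the same operation on the vacuum leaves entanglement at every nonzero transmissivity.

\section{Optimal multimode schemes in the presence of losses}

We say that an operation \emph{guarantees} a property if the output has it for every input. Propositions~\ref{prop1} and~\ref{prop2} reduce the search for the best operation to elementary questions about the weights $|c_j|^2$.

\subsection{Bipartite and genuine multipartite entanglement}

A state is genuinely multipartite entangled if it is not a mixture of states each separable across some cut.

\begin{corollary}
(a) Let $\eta_S$ and $\eta_{\bar S}$ be the largest transmissivities on the two sides of a cut. Some operation (\ref{sup}) guarantees entanglement across it if and only if $\eta_S+\eta_{\bar S}\geq1$.

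(b) A single addition with $|c_j|^2=\eta_j/\sum_i\eta_i$ guarantees genuine multipartite entanglement if
\begin{equation}
\sum_{j=1}^M(1-\eta_j)<1.
\end{equation}
If the sum exceeds one, no operation (\ref{sup}) guarantees it.
\end{corollary}

For (a), a protecting photon must satisfy $1=\sum_j|c_j|^2\leq\eta_St_S+\eta_{\bar S}t_{\bar S}\leq\eta_S+\eta_{\bar S}$. If this fails, Proposition~\ref{prop2} applies to every operation. If $\eta_S+\eta_{\bar S}\geq1$, a photon shared between the best mode on each side, with weights proportional to their transmissivities, protects the cut.

For (b), the stated weights give $t_S\leq(M-1)/\sum_i\eta_i<1$ for every proper subset $S$, and Proposition~\ref{prop1}(a) applies. Conversely, suppose that $\sum_j\eta_j<M-1$. For any $c$, put $t_j=|c_j|^2/\eta_j$, and let $S$ omit only one mode where $t_j$ takes its smallest value $t_*$. Then
\[
1=t_*\sum_j\eta_j+\sum_j\eta_j(t_j-t_*)<(M-1)t_*+\sum_j(t_j-t_*)=t_S.
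\]
Every photon thus has a proper subset with $t_S>1$, and Proposition~\ref{prop2} gives an output that is a mixture of states separable across cuts.

The two guarantees are quite different. Suppose that one balanced photon is added along each edge of a connected network of $M\geq3$ modes, with a common $\eta\geq1/2$. Every cut is crossed by an edge, so the output is NPT across every cut for every input. However, the two ends of each edge form a set with $t_S=1/\eta>1$. No matter how small the losses are, some classical input therefore gives a mixture of states in each of which at most two modes are entangled.

\subsection{Entanglement depth}

The entanglement depth is the smallest $d$ for which the state is a mixture of products over groups of at most $d$ modes.

\begin{corollary}
Let all the modes have transmissivity $\eta$, with $\eta M$ not an integer. No operation (\ref{sup}) guarantees a depth larger than $\lceil\eta M\rceil$. For $\eta\geq2/3$, a single balanced addition guarantees this depth.
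\end{corollary}

Put $d=\lceil\eta M\rceil$. For any photon, the $d$ modes of largest weight have $t_S\geq d/(\eta M)>1$. Proposition~\ref{prop2} then gives an output of depth at most $d$.

For the second statement, consider a partition into groups of at most $d-1<\eta M$ modes. If one group has more than $(1-\eta)M$ modes, take it as $S$. Otherwise, merge groups until their total size first exceeds $(1-\eta)M$. This size is at most $2(1-\eta)M\leq\eta M$, and it differs from $\eta M$ because it is an integer. In both cases $|S|$ and $|\bar S|$ are smaller than $\eta M$, so the balanced photon protects the cut strictly. Proposition~\ref{prop1}(a) excludes all mixtures of such products.

\subsection{Entanglement in every mode basis}

The entanglement of a delocalized photon added to the vacuum can be undone by a beam-splitter. States that remain entangled in every mode basis are a stronger resource \cite{walschaers17,sperling19}. Their loss tolerance has been studied for particular preparations \cite{lopetegui24}, and a two-photon example has recently been realized \cite{held26}. We now find how many added photons are needed to obtain this property from an arbitrary input. Here several photons do help, because different photons can protect different bases.

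\begin{corollary}
Consider two modes with a common transmissivity $\eta$, and let $k\geq2$. Some operation (\ref{sup}) with $k$ additions guarantees entanglement in every mode basis if and only if
\begin{equation}
\eta\geq\frac12\Big(1+\sin\frac{\pi}{2k}\Big). \label{zone}
\end{equation}
The bound is attained by
\begin{equation}
\hat K\propto\prod_{r=0}^{k-1}\big(\hat a_1^\dagger+e^{i\pi r/k}\hat a_2^\dagger\big). \label{opt}
\end{equation}
\end{corollary}

Equal losses commute with changes of basis, so both propositions can be used in any basis. Represent the added modes by unit vectors $\mathbf n_r$ on the Bloch sphere, and a basis by an antipodal pair $\pm\mathbf m$. The weights of photon $r$ in this basis are $(1\pm\mathbf n_r\cdot\mathbf m)/2$. It protects the corresponding cut exactly when
\begin{equation}
|\mathbf n_r\cdot\mathbf m|\leq2\eta-1.
\end{equation}
Each photon thus protects a band around a great circle, and the $k$ bands have to cover the sphere.

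This is the setting of Fejes T\'oth's zone problem, solved by Jiang and Polyanskii \cite{jiang17}. We use their theorem in the form given by Ortega-Moreno \cite{ortega21}: for any $k$ unit vectors $\mathbf n_r$ in a real Hilbert space, there is a unit vector $\mathbf m$ with $|\mathbf n_r\cdot\mathbf m|\geq\sin(\pi/2k)$ for all $r$. If Eq.~(\ref{zone}) fails, no photon protects this basis, and Proposition~\ref{prop2} provides an input whose output is separable in it.

Conversely, the vectors belonging to Eq.~(\ref{opt}) lie on the equator at the azimuths $\pi r/k$. If $\mathbf m$ has azimuth $\phi$, one of these angles is within $\pi/2k$ of $\phi+\pi/2$ modulo $\pi$. For that photon $|\mathbf n_r\cdot\mathbf m|\leq\sin(\pi/2k)$, so the Theorem makes the output NPT in that basis whenever Eq.~(\ref{zone}) holds.

Two photons therefore require $\eta\geq(2+\sqrt2)/4\approx0.854$, and three require $\eta\geq3/4$. For large $k$ the threshold approaches $1/2$ as $1/2+\pi/4k$. For odd $k$, the N00N-type operation $\hat a_1^{\dagger k}+\hat a_2^{\dagger k}$ defines the same bands and is also optimal.

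\section{Conclusions}

We have found a necessary and sufficient condition for a sequence of photon additions to entangle every input after losses. The condition involves the added photons one at a time, and when it fails, a mixture of displaced thermal states gives an exactly separable output. One suitably delocalized photon is consequently optimal for bipartite entanglement, for genuine multipartite entanglement and, when $\eta\geq2/3$, for entanglement depth. Further photons become useful when the mode basis is not fixed, and their optimal number and arrangement follow from a covering of the Bloch sphere.

These thresholds refer to the least favorable input, and particular inputs can tolerate more loss. We have not decided the multipartite boundary cases $\sum_j(1-\eta_j)=1$ and integer $\eta M$, nor the optimal depth for $\eta<2/3$. It also remains open whether superpositions outside the class (\ref{sup}), or operations that include photon subtraction, can guarantee entanglement at lower transmissivities.

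\end{document}
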